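\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\down}{{\downarrow}}
\newcommand{\C}{\mathbb{C}}

\title{Uniqueness and commutativity of dagger limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the theory of dagger limits of Heunen and Karvonen as follows:
uniqueness up to unitary isomorphism holds under weaker forms of both of their axioms, and we determine exactly which instances of independence it needs;
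a single shape of dagger limit can collapse a category, so that for example only groupoids have all dagger pullbacks;
in their description of dagger limits by adjoint functors, the third condition is redundant and the fourth is not;
if all dagger limits of two given shapes exist, they commute up to unitary isomorphism, with no adjointability hypothesis;
their stronger conjecture, that the iterated limit is itself a dagger limit, is false, and we find all pairs of shapes for which it fails.
\end{abstract}

\section{Introduction}

In a dagger category every morphism $f\colon X\to Y$ has a partner $f^\dag\colon Y\to X$, and a universal construction ought to be unique up to unitary isomorphism. Heunen and Karvonen~\cite{HK} achieve this for limits with two axioms on a limit cone $l_A\colon L\to D(A)$. For $A$ in a weakly initial class $\Omega$, the legs $l_A$ must be partial isometries (\emph{normalization}), and the projections $l_A^\dag l_A$ must commute (\emph{independence}). Their work raises three questions about these axioms:
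\begin{itemize}
  \item The axioms imply \emph{uniqueness} up to unitary isomorphism~\cite[Theorem~4.1]{HK}. How much of them is needed?

  \item \emph{Global} dagger limits are given by a right adjoint to the diagonal functor subject to four conditions~\cite[Theorem~6.1]{HK}. They ask whether the last one, which expresses independence, is necessary.

  \item Dagger limits \emph{commute} with dagger limits for based shapes in the presence of zero morphisms, and for arbitrary shapes when the diagram is adjointable~\cite[Theorems~9.1 and~9.3]{HK}. They conjecture that adjointability can be dropped; see also~\cite[Section~4.8]{Karvonen}.
\end{itemize}

This article answers all three. The common idea is to impose independence only on pairs of objects that have no common lower bound in the index category. We call the result a \emph{relaxed dagger limit}. It coincides with the dagger limit whenever the latter exists, and it satisfies the three theorems above without their side conditions.

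Sections~\ref{sec:cats} and~\ref{sec:limits} contain definitions and examples. Section~\ref{sec:unique} proves that a class of instances of independence guarantees uniqueness precisely when it is weakly initial in the square of the index category, and also weakens normalization. Section~\ref{sec:complete} works out what having all limits of one shape does to a dagger category. Section~\ref{sec:global} applies this to global dagger limits. Section~\ref{sec:commute} removes adjointability from the commutativity theorem, and decides for every pair of shapes whether the conjecture holds in its literal form.

We close with earlier work. The closest results known to us are those of~\cite{HK,Karvonen}, and we point out below where we reuse their arguments. Vicary~\cite{Vicary} normalizes limit cones by the equation $\sum_{A\in\Omega}l_A^\dag l_A=\id$. This needs an addition of morphisms, and can give a different notion when $\Omega$ is not a finite basis~\cite[Section~5]{HK}. Directed colimits of contractions, and the related $\ell^2$-limits, are studied in~\cite{HKS,DH} for categories that resemble that of Hilbert spaces; Example~\ref{ex:con} is a limit of this kind.

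\section{Dagger categories}\label{sec:cats}

This section fixes terminology and introduces a small category that will supply our counterexamples.

\begin{definition}
A \emph{dagger category} is a category with an operation $f\mapsto f^\dag$ that exchanges domain and codomain and satisfies $\id^\dag=\id$, $(gf)^\dag=f^\dag g^\dag$ and $f^{\dag\dag}=f$. A morphism $f$ is:
\begin{itemize}
  \item an \emph{isometry} if $f^\dag f=\id$, and \emph{unitary} if also $ff^\dag=\id$;
  \item a \emph{partial isometry} if $ff^\dag f=f$;
  \item a \emph{projection} if $f=f^\dag=ff$;
  \item \emph{cancellable} if $f^\dag fx=f^\dag fy$ implies $fx=fy$, and likewise with $f^\dag$ in place of $f$.
\end{itemize}
A dagger category is \emph{partially isometric} if all its morphisms are partial isometries, and \emph{indiscrete} if all its hom-sets are singletons. A natural transformation $\sigma$ between functors into a dagger category is \emph{adjointable} if the morphisms $\sigma_A^\dag$ form a natural transformation $\sigma^\dag$.
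\end{definition}

Cancellability comes from the theory of rings and semigroups with involution~\cite{Drazin,KP}. Every partial isometry is cancellable. So is every morphism of the category $\cat{Hilb}$ of Hilbert spaces and bounded linear maps, and of its finite-dimensional part $\cat{FHilb}$. Partially isometric categories with one object are the regular $*$-monoids of~\cite{NS}.

\begin{remark}\label{rem:pi}
Let $f$ be a partial isometry, so that $f^\dag f$ is a projection.
\begin{enumerate}[(a)]
  \item If $f$ is monic then $f^\dag f=\id$, and if $f$ is epic then $ff^\dag=\id$. In particular, isomorphisms in a partially isometric category are unitary.
  \item If $g=uf$, then $gf^\dag f=g$. Hence $g^\dag g\,f^\dag f=g^\dag g=f^\dag f\,g^\dag g$.
  \item If $f$ is epic and $uf$ is a partial isometry, then so is $u$, because $uu^\dag uf=(uf)(uf)^\dag(uf)=uf$.
\end{enumerate}
\end{remark}

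\begin{example}\label{ex:B}
Consider the sets $0=\emptyset$, $I=\{*\}$ and $V=\{1,2\}$, and the relations $v_1=\{(*,1)\}$ and $v_2=\{(*,1),(*,2)\}$ from $I$ to $V$. Call $\id_I$, $v_1$ and $v_2$ \emph{points}. Any two points $u,w$ with the same codomain satisfy $w^\dag u=\id_I$, where the dagger is the converse relation. So there is a dagger category $\cat{B}$ with objects $0,I,V$, whose morphisms are the empty relations, the identity $\id_V$, and the relations $uw^\dag$ for points $u,w$. The following facts are immediate:
\begin{itemize}
  \item $\cat{B}$ is partially isometric, and $0$ is a zero object;
  \item the morphism $uw^\dag$ determines the points $u$ and $w$;
  \item composites of nonzero morphisms are nonzero, and $gf=\id_V$ implies $g=f=\id_V$;
  \item the projections $v_1v_1^\dag$ and $v_2v_2^\dag$ do not commute, since $v_1v_2^\dag\neq v_2v_1^\dag$.
\end{itemize}
The endomorphisms of $V$ form a standard regular $*$-monoid, namely the $2\times2$ rectangular band with a zero and an identity adjoined.
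\end{example}

\section{Relaxed dagger limits}\label{sec:limits}

For objects of a category $\cat{J}$, write $A\leq B$ when there is a morphism $A\to B$. Suppose that $A\leq B$ and that the leg $l_A$ of some cone is a partial isometry. Then $l_A^\dag l_A$ commutes with $l_B^\dag l_B$ by Remark~\ref{rem:pi}(b). So the force of independence depends on this preorder, and we need some vocabulary for it.

\begin{definition}
A \emph{sieve} is a downward closed class of objects, such as $\down A=\{C\mid C\leq A\}$. Two objects are \emph{separated} if they have no common lower bound. We call $\cat{J}$ \emph{codirected} if it is nonempty and no two objects are separated; nothing is required of parallel morphisms. We call $\cat{J}$ \emph{disconnected} if it has at least two connected components.

A class $\Omega$ of objects is \emph{weakly initial} if every object lies above a member of $\Omega$, and then $(\cat{J},\Omega)$ is a \emph{shape}. A shape is \emph{flat} if each $A\in\Omega$ lies below every object of its connected component. If each component contains exactly one member of $\Omega$, the shape is flat and $\Omega$ is called a \emph{basis}.
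\end{definition}

We take $\cat{J}$ to be small wherever functor categories or cardinalities occur.

\begin{definition}\label{def:limit}
Let $\cat{C}$ be a dagger category, and let $l_A\colon L\to D(A)$ be a cone over $D\colon\cat{J}\to\cat{C}$. The cone is \emph{normalized} on a class $\Omega$ of objects if $l_A$ is a partial isometry for all $A\in\Omega$. It is \emph{independent} on a class $\Gamma$ of pairs of objects if $l_A^\dag l_A$ commutes with $l_B^\dag l_B$ for all $(A,B)\in\Gamma$.

Let $\Omega$ be weakly initial. A limit cone that is normalized on $\Omega$ is:
\begin{itemize}
  \item a \emph{dagger limit} of $(D,\Omega)$ if it is independent on $\Omega\times\Omega$~\cite[Definition~3.1]{HK};
  \item a \emph{relaxed dagger limit} of $(D,\Omega)$ if it is independent on the separated pairs in $\Omega\times\Omega$.
\end{itemize}
\end{definition}

Dagger products, dagger equalizers and dagger pullbacks are the dagger limits over the usual index categories, with the smallest possible $\Omega$. Relaxed dagger limits are strictly more general than dagger limits, even if one is free to change $\Omega$.

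\begin{example}\label{ex:con}
Work in the dagger category of Hilbert spaces and linear contractions. Let $H$ be infinite-dimensional, and let $D$ be the codirected diagram of its finite-dimensional subspaces, with the orthogonal projections $F\to G$ for $F\supseteq G$. If $t_F\colon T\to F$ is a cone and $x\in T$, then $\|t_Fx-t_Gx\|^2=\|t_Fx\|^2-\|t_Gx\|^2$ for $F\supseteq G$. So the net $(t_Fx)_F$ converges in $H$, and it follows that the projections $H\to F$ form a limit cone. This cone is a relaxed dagger limit for every weakly initial $\Omega$.

Now suppose that $(D,\Omega)$ had a dagger limit. All isomorphisms in this category are unitary, so the projections onto the members of $\Omega$ would commute. Each member would then be spanned by joint eigenvectors. Every vector lies in some member, so $H$ would be the algebraic direct sum of the joint eigenspaces. These are mutually orthogonal, and each is finite-dimensional, being contained in any member of $\Omega$ that contains one of its nonzero vectors. No infinite-dimensional Hilbert space is such a sum. Hence $D$ has no dagger limit for any $\Omega$.
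\end{example}

We will probe a shape with the following diagrams. A diagram is \emph{constant at $X$} on a class of objects if it sends these objects to $X$ and all morphisms between them to $\id_X$.

\begin{example}\label{ex:test}
Given a sieve $S$ in $\cat{J}$ and a morphism $f\colon X\to Y$, let $D_{S,f}$ be the diagram that is constant at $X$ on $S$, is constant at $Y$ off $S$, and sends every morphism leaving $S$ to $f$. Let $t$ be a cone over it. The morphisms $ft_C$ for $C\in S$ and $t_C$ for $C\notin S$ form a cone over the constant diagram at $Y$, so they agree throughout each component of $\cat{J}$. Also $t_C=t_A$ whenever $C\leq A\in S$.

Take $S=\down A\cup\down B$ with $A$ and $B$ separated, so that no morphism connects $\down A$ and $\down B$. If $\cat{J}$ is connected, or if $Y$ is terminal, then cones over $D_{S,f}$ correspond to pairs $(t_A,t_B)$ with $ft_A=ft_B$. In these cases a limit of $D_{S,f}$ is a kernel pair of $f$.
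\end{example}

\section{Uniqueness}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Let $\Omega$ be any class of objects of a category $\cat{J}$, and let $\Gamma\subseteq\Omega\times\Omega$ be reflexive and symmetric. Below, $l$ and $m$ range over limit cones that are independent on $\Gamma$, over one and the same $\cat{J}$-indexed diagram in an arbitrary dagger category. The following are equivalent:
\begin{enumerate}[(i)]
  \item $\Gamma$ is weakly initial in $\cat{J}\times\cat{J}$;
  \item whenever $l_A$ and $m_A$ are cancellable and $l_Al_A^\dag=m_Am_A^\dag$ for all $A\in\Omega$, the canonical isomorphism between $l$ and $m$ is unitary;
  \item whenever $l$ and $m$ are normalized on $\Omega$, the canonical isomorphism is unitary;
  \item statement (iii) holds for diagrams in $\cat{FHilb}$.
\end{enumerate}
\end{theorem}

The uniqueness theorem~\cite[Theorem~4.1]{HK} is the implication (i)$\Rightarrow$(iii) for $\Gamma=\Omega\times\Omega$. A smaller $\Gamma$ gives the following.

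\begin{corollary}\label{cor:unique}
Let $l$ be a relaxed dagger limit of $(D,\Omega)$, and let $m$ be any limit cone over $D$. The canonical isomorphism is unitary if and only if $m$ is a relaxed dagger limit of $(D,\Omega)$. If $(D,\Omega)$ has a dagger limit, then each of its relaxed dagger limits is a dagger limit.
\end{corollary}
\begin{proof}
Let $\Gamma_\Omega$ consist of the pairs in $\Omega\times\Omega$ whose entries are equal or separated. Two objects with a common lower bound have one in $\Omega$. If two objects are separated, then so are any two members of $\Omega$ lying below them, one below each. Thus $\Gamma_\Omega$ is weakly initial in $\cat{J}\times\cat{J}$, and Theorem~\ref{thm:unique}(iii) applies. The remaining claims hold because precomposing a cone with a unitary preserves normalization and each instance of independence.
\end{proof}

The theorem rests on the next lemma, which extends~\cite[Lemma~4.7 and Corollary~4.8]{HK}. The strategy of comparing $l_Bl_A^\dag$ with $m_Bm_A^\dag$ one pair at a time is taken from there, and that proof could be adapted to give (i)$\Rightarrow$(iii). The calculation below does without partial isometries.

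\begin{lemma}\label{lem:key}
Let $\Gamma\subseteq\Omega\times\Omega$ be weakly initial in $\cat{J}\times\cat{J}$, and let $\sigma\colon D\Rightarrow E$ be adjointable. Let $l_A\colon L\to D(A)$ and $m_A\colon M\to E(A)$ be limit cones that are independent on $\Gamma$. Suppose for all $A\in\Omega$ that $l_A$ and $m_A$ are cancellable and that
\begin{equation}\label{eq:diagonal}
  \sigma_Al_Al_A^\dag=m_Am_A^\dag\sigma_A.
\end{equation}
Then the morphisms $f\colon L\to M$ and $g\colon M\to L$ induced by $\sigma$ and $\sigma^\dag$ satisfy $f=g^\dag$. Equation~\eqref{eq:diagonal} is automatic if $l_A$ and $m_A$ are partial isometries.
\end{lemma}
\begin{proof}
Put $h=g^\dag$. By definition $m_Af=\sigma_Al_A$ and $hl_A^\dag=m_A^\dag\sigma_A$. Hence, for all objects $A$ and $B$ and without any hypothesis on the two limit cones,
\begin{gather}
  m_A^\dag m_Af=hl_A^\dag l_A,\label{eq:intertwine}\\
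  m_Bfl_A^\dag=\sigma_Bl_Bl_A^\dag,\qquad m_Bhl_A^\dag=m_Bm_A^\dag\sigma_A.\label{eq:entries}
\end{gather}
Abbreviate $a=l_A^\dag l_A$, $b=l_B^\dag l_B$, $a'=m_A^\dag m_A$ and $b'=m_B^\dag m_B$. Then~\eqref{eq:intertwine} gives $a'f=ha$ and $b'f=hb$, while~\eqref{eq:diagonal} says that $m_Afl_A^\dag=m_Ahl_A^\dag$.

If $l_A$ and $m_A$ are partial isometries, then $a$ and $a'$ are idempotent, so $a'fa=ha=a'f=a'ha$. Composing with $m_A$ on the left and $l_A^\dag$ on the right yields~\eqref{eq:diagonal}. This proves the last claim.

For the main claim, first let $(A,B)\in\Gamma$. Independence gives
\begin{equation}\label{eq:swap}
  b'fa=hba=hab=a'fb,\qquad b'ha=b'a'f=a'b'f.
\end{equation}
Equation~\eqref{eq:diagonal} gives $a'fa=a'ha$. Therefore
\[
  a'a'(fb)=a'b'fa=b'a'fa=b'a'ha=a'b'ha=a'a'(b'f).
\]
Cancellability of $m_A$, used once for $m_A$ and once for $m_A^\dag$, turns this into $a'fb=a'b'f$. By~\eqref{eq:swap} this means $b'fa=b'ha$. Cancellability of $m_B$ now gives $m_Bfa=m_Bha$. After taking daggers, cancellability of $l_A$ gives
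\begin{equation}\label{eq:goal}
  m_Bfl_A^\dag=m_Bhl_A^\dag.
\end{equation}

Given arbitrary objects $A'$ and $B'$, choose $u\colon A\to A'$ and $v\colon B\to B'$ with $(A,B)\in\Gamma$. Composing~\eqref{eq:goal} with $E(v)$ on the left and $D(u)^\dag$ on the right gives the same equation for $(A',B')$. The $m_{B'}$ are jointly monic and the $l_{A'}^\dag$ are jointly epic, so $f=h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For (i)$\Rightarrow$(ii), apply Lemma~\ref{lem:key} to $\sigma=\id$, for which $g=f^{-1}$. The last claim of that lemma, whose proof did not involve $\Gamma$, gives (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) is trivial.

For (iv)$\Rightarrow$(i), suppose that no member of $\Gamma$ lies below $(A,B)$. Write $z\colon\C\to0$ for the zero map.

If $A$ and $B$ have a common lower bound $C$, then $\down C$ does not meet $\Omega$, by reflexivity of $\Gamma$. The diagram $D_{\down C,z}$ has limit $\C$, and its legs on $\Omega$ vanish. So all its limit cones are normalized and independent. Multiplying one of them by $2$ contradicts (iv).

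If $A$ and $B$ are separated, put $S=\down A\cup\down B$. By Example~\ref{ex:test}, a limit of $D_{S,z}$ is a product of two copies of $\C$. As in~\cite[Example~3.5]{HK}, consider the two limit cones on $\C^2$ determined by
\[
  l_A(x,y)=m_A(x,y)=x,\qquad l_B(x,y)=y,\qquad m_B(x,y)=(x+y)/\sqrt2.
\]
Both are normalized. By symmetry of $\Gamma$, no pair in $\Gamma$ has one entry in $\down A$ and the other in $\down B$. So at each such pair the two legs are equal or one of them is zero, and both cones are independent on $\Gamma$. But $l_Bl_A^\dag=0\neq m_Bm_A^\dag$, so the canonical isomorphism is not unitary.
\end{proof}

\section{Completeness}\label{sec:complete}

Dagger pullbacks, dagger equalizers and finite dagger products together force a category to be indiscrete~\cite[Theorem~5.1]{HK}. The following theorem shows that one shape at a time already has drastic effects, unless it is flat.

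\begin{theorem}\label{thm:structure}
Let $(\cat{J},\Omega)$ be a shape that is not flat. For a dagger category $\cat{C}$, the following are equivalent:
\begin{enumerate}[(i)]
  \item every diagram $\cat{J}\to\cat{C}$ has a limit cone that is normalized on $\Omega$;
  \item $\cat{C}$ has all relaxed dagger limits of shape $(\cat{J},\Omega)$;
  \item $\cat{C}$ has all ordinary $\cat{J}$-indexed limits, and
  \begin{enumerate}[(a)]
    \item if $\cat{J}$ is codirected, then $\cat{C}$ is partially isometric;
    \item if $\cat{J}$ is connected but not codirected, then every morphism of $\cat{C}$ is unitary;
    \item if $\cat{J}$ is disconnected, then $\cat{C}$ is indiscrete.
  \end{enumerate}
\end{enumerate}
When these hold, every $\cat{J}$-indexed limit cone is a relaxed dagger limit, and in cases (b) and (c) it is a dagger limit.
\end{theorem}

Since groupoids have pullbacks, case (b) includes the following.

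\begin{corollary}\label{cor:pullbacks}
A dagger category has all dagger pullbacks if and only if it is a groupoid with $f^\dag=f^{-1}$.\qed
\end{corollary}

\begin{remark}
This corrects a remark in~\cite[Section~5]{HK}, according to which the category of sets and partial injections has dagger pullbacks. That category lacks even ordinary pullbacks. A pullback of two singletons over the zero object would be a product $P$. Counting morphisms from a singleton gives $|P|=3$. But a two-element set then has $13$ morphisms to $P$, instead of $3\cdot3$.
\end{remark}

Dagger equalizers, dagger intersections and finite dagger products generate all dagger limits for which $\Omega$ is a finite basis~\cite[Theorem~5.8]{HK}. Our second theorem is a converse. It shows for instance that $\cat{Hilb}$ has all dagger limits of shape $(\cat{J},\Omega)$ exactly when $\Omega$ is a finite basis.

\begin{theorem}\label{thm:basis}
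Suppose that $\cat{C}$ has dagger equalizers and finite dagger products, and is not indiscrete. If $\cat{C}$ has all relaxed dagger limits of shape $(\cat{J},\Omega)$, then $\Omega$ is a finite basis.
\end{theorem}

We prepare the proofs with some lemmas. For pullbacks, the first one is~\cite[Lemma~5.3]{HK}.

\begin{lemma}\label{lem:nonflat}
If $(\cat{J},\Omega)$ is not flat and every diagram $\cat{J}\to\cat{C}$ has a limit cone normalized on $\Omega$, then $\cat{C}$ is partially isometric.
\end{lemma}
\begin{proof}
Choose $B\in\Omega$ and $C$ in the same component with $B\not\leq C$, and choose $A\in\Omega$ with $A\leq C$. Then $B\notin\down A$. Given $f\colon X\to Y$, let $l$ be a normalized limit cone over $D_{\down A,f}$. By Example~\ref{ex:test} we have $l_B=fl_A$. The cone with legs $\id_X$ on $\down A$ and $f$ elsewhere factors through $l$, so $l_A$ is split epic. Now $f$ is a partial isometry by Remark~\ref{rem:pi}(c).
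\end{proof}

The next lemma causes the collapse. Notice that it assumes no independence.

\begin{lemma}\label{lem:shear}
In a partially isometric category, let $p_i\colon P\to X$ be the projections of a product of copies of $X$, or of a kernel pair of a morphism $f\colon X\to Y$. Then all $p_i$ are equal.
\end{lemma}
\begin{proof}
Let $\delta\colon X\to P$ be the diagonal. From $p_k\delta=\id$ we get $\delta^\dag p_k^\dag=\id$, and also $p_kp_k^\dag=\id$ by Remark~\ref{rem:pi}(a). The $p_k^\dag$ are jointly epic. In the case of a kernel pair it follows that $f\delta^\dag=fp_i$, because
\[
  f\delta^\dag p_k^\dag=f=fp_kp_k^\dag=fp_ip_k^\dag\qquad\text{for all }k.
\]
Fix distinct $i$ and $j$. In both cases we may now define $s\colon P\to P$ by $p_js=\delta^\dag$ and $p_ks=p_k$ for $k\neq j$. Composing with each projection shows that $sp_j^\dag=p_j^\dag$. Since $s$ is a partial isometry,
\[
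  p_ip_j^\dag=p_isp_j^\dag=(p_is)\,s^\dag\,(sp_j^\dag)=p_is^\dag p_j^\dag=p_i\delta=\id.
\]
Thus $p_ip_k^\dag=\id$ for all $i$ and $k$. As the $p_k^\dag$ are jointly epic, $p_i$ does not depend on $i$.
\end{proof}

\begin{proposition}\label{prop:collapse}
Let $\cat{C}$ be partially isometric with all ordinary $\cat{J}$-indexed limits. If $\cat{J}$ is disconnected, then $\cat{C}$ is indiscrete. If $\cat{J}$ has two separated objects, then every morphism of $\cat{C}$ is unitary.
\end{proposition}
\begin{proof}
Let $\cat{J}$ be disconnected. The limit of the constant diagram at $X$ is a product of at least two copies of $X$. Its projections coincide by Lemma~\ref{lem:shear}, so any two parallel morphisms into $X$ are equal. Moreover, the diagram that is constant at $X$ on one component and at $Y$ on the others has a limit cone $l$, which provides a morphism $l_Bl_A^\dag\colon X\to Y$. Hence $\cat{C}$ is indiscrete, and in particular all its morphisms are unitary.

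Let $\cat{J}$ be connected with two separated objects. Every morphism has a kernel pair by Example~\ref{ex:test}. It is therefore monic by Lemma~\ref{lem:shear}, and hence an isometry. Applying this to both $f$ and $f^\dag$ shows that $f$ is unitary.
\end{proof}

Say that a choice of limit cones for all diagrams $\cat{J}\to\cat{C}$ \emph{respects the dagger} if $\lim(\sigma^\dag)=(\lim\sigma)^\dag$ for all adjointable $\sigma$. Any choice of relaxed dagger limits does so, by Lemma~\ref{lem:key} with $\Gamma=\Gamma_\Omega$. The following argument is that of~\cite[Theorem~6.2]{HK}, which does not really need a basis.

\begin{lemma}\label{lem:zero}
Let $\cat{J}$ be disconnected, and fix a choice of limit cones that respects the dagger. Then $\cat{C}$ has zero morphisms, and each chosen cone satisfies $l_Bl_A^\dag=0$ whenever $A$ and $B$ lie in different components.
\end{lemma}
\begin{proof}
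Fix such $A$ and $B$. By~\eqref{eq:entries}, an adjointable $\sigma$ between diagrams with chosen cones $l$ and $m$ satisfies
\begin{equation}\label{eq:natural}
  \sigma_Bl_Bl_A^\dag=m_Bm_A^\dag\sigma_A.
\end{equation}
Let $z_{X,Y}\colon X\to Y$ be $l_Bl_A^\dag$ for the diagram that is constant at $X$ on the component of $A$ and at $Y$ elsewhere. Any $u\colon X\to X'$ and $v\colon Y\to Y'$ define an adjointable transformation between two such diagrams, so $vz_{X,Y}=z_{X',Y'}u$. Taking $u$ or $v$ to be an identity shows that the $z_{X,Y}$ are zero morphisms.

For an arbitrary diagram, let $\sigma$ be the identity on the component of $A$ and zero elsewhere. Then $\sigma$ is natural and $\sigma^\dag=\sigma$, and~\eqref{eq:natural} reads $0=l_Bl_A^\dag$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Clearly (ii) implies (i). Lemma~\ref{lem:nonflat} and Proposition~\ref{prop:collapse} show that (i) implies (iii). Assume (iii). Then every cone is normalized. In case (a) there are no separated pairs, and in cases (b) and (c) every projection is an identity. This proves (ii) and the final statement.
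\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Finite dagger products enrich $\cat{C}$ in commutative monoids, with $\langle f,g\rangle^\dag\langle f,g\rangle=f^\dag f+g^\dag g$. In the presence of dagger equalizers, $f+h=g+h$ implies $f=g$. These facts are from~\cite{Vicary}; see also~\cite[Lemma~5.4]{HK}. Assuming that $\Omega$ is not a finite basis, we show that $\id_X=0$ for all $X$, so that $\cat{C}$ is indiscrete.

Suppose that distinct $A,B\in\Omega$ lie in the same component. Given an isomorphism $u\colon X\to Y$, put $\theta_B=u$ and $\theta_C=\id_X$ for $C\neq B$. Let $D$ send each morphism $C\to C'$ to $\theta_{C'}\theta_C^{-1}$, and let $l$ be its relaxed dagger limit. The $\theta_C^{-1}l_C$ form a cone over a constant diagram, so $l_B=ul_A$. Also $l_A$ is split epic, because $\theta$ is a cone over $D$. By Remark~\ref{rem:pi}, $u$ is unitary. Now the diagonal $\delta\colon X\to X\oplus X$ is an equalizer of the two projections. It differs from their dagger equalizer by an isomorphism, and is therefore an isometry. Hence $\id_X+\id_X=\delta^\dag\delta=\id_X$, and $\id_X=0$.

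Otherwise $\Omega$ is an infinite basis, and we use the swindle of~\cite[Theorem~5.2]{HK}. The relaxed dagger limit of the constant diagram at $X$ is a product $P$ of $|\Omega|$ copies of $X$. Its projections satisfy $p_ip_i^\dag=\id$, and $p_ip_j^\dag=0$ for $i\neq j$ by Lemma~\ref{lem:zero}. The object $P\oplus X$ is a product of $|\Omega|+1=|\Omega|$ copies of $X$ whose projections satisfy the same equations. By Corollary~\ref{cor:unique} there is a unitary $P\to P\oplus X$ that takes the diagonal $\delta\colon X\to P$ to $\langle\delta,\id_X\rangle$. Hence $\delta^\dag\delta=\delta^\dag\delta+\id_X$, and again $\id_X=0$.
\end{proof}

\section{Global limits}\label{sec:global}

Fix a shape $(\cat{J},\Omega)$. A right adjoint to the diagonal functor $\cat{C}\to\cat{Cat}(\cat{J},\cat{C})$ amounts to a choice of limit cones, given by the counit. According to~\cite[Theorem~6.1]{HK}, $\cat{C}$ has all dagger limits of this shape if and only if there is a right adjoint such that:
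\begin{enumerate}[(G1)]
  \item the counit cones are normalized on $\Omega$;
  \item the choice of cones respects the dagger;
  \item for $A\in\Omega$, the morphisms $l_A^\dag l_A$ are natural with respect to adjointable transformations;
  \item the counit cones are independent on $\Omega\times\Omega$.
\end{enumerate}
The first two conditions turn out to describe exactly the relaxed notion.

\begin{theorem}\label{thm:global}
A dagger category has all relaxed dagger limits of shape $(\cat{J},\Omega)$ if and only if the diagonal functor has a right adjoint satisfying (G1) and (G2). Such an adjoint always satisfies (G3). It satisfies (G4) as well, except possibly when $\cat{J}$ is codirected and $\Omega$ contains two incomparable objects.
\end{theorem}
\begin{proof}
A choice of relaxed dagger limits satisfies (G1) by definition and (G2) by Lemma~\ref{lem:key}. Conversely, assume (G1) and (G2). Then (G3) is equation~\eqref{eq:intertwine} with $h=f$.

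By Remark~\ref{rem:pi}(b), the counit cones are independent on comparable pairs from $\Omega$. If the shape is flat, incomparable members of $\Omega$ lie in different components, so Lemma~\ref{lem:zero} gives (G4). If the shape is not flat, Theorem~\ref{thm:structure} shows that the counit cones are relaxed dagger limits, and that they are dagger limits unless $\cat{J}$ is codirected.
\end{proof}

The exception does occur, which answers the question following~\cite[Theorem~6.1]{HK}.

\begin{example}
Let $\cat{J}$ be the span $\bullet\leftarrow\bullet\to\bullet$, let $\Omega$ contain all three objects, and take $\cat{C}=\cat{B}$. Evaluation at the initial object is a right adjoint to the diagonal that satisfies (G1) and (G2), and hence (G3). Consider the span formed by $v_1^\dag,v_2^\dag\colon V\to I$. Its counit cone induces the noncommuting projections $v_1v_1^\dag$ and $v_2v_2^\dag$. By Corollary~\ref{cor:unique} this span has no dagger limit. So (G4) cannot be omitted from~\cite[Theorem~6.1]{HK}.
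\end{example}

\section{Commutativity of limits}\label{sec:commute}

Fix shapes $(\cat{J},\Omega)$ and $(\cat{K},\Psi)$, and a functor $D\colon\cat{J}\times\cat{K}\to\cat{C}$. Taking (relaxed) dagger limits first in one variable and then in the other, in either order, gives two limit cones over $D$. We call them the \emph{iterated limits}.

Suppose that $\cat{C}$ has all dagger limits of both shapes, and that $D(-,g)$ is adjointable for each morphism $g$ of $\cat{K}$. Then~\cite[Theorem~9.3]{HK} states that both iterated limits are dagger limits of $(D,\Omega\times\Psi)$, and so are unitarily isomorphic. The conjecture is that the assumption on $D$ can be removed. For the unitary isomorphism this is true.

\begin{theorem}\label{thm:commute}
Let $\cat{C}$ have all dagger limits, or merely all relaxed dagger limits, of shapes $(\cat{J},\Omega)$ and $(\cat{K},\Psi)$. For every functor $D\colon\cat{J}\times\cat{K}\to\cat{C}$, both iterated limits are relaxed dagger limits of $(D,\Omega\times\Psi)$, and the canonical isomorphism between them is unitary.
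\end{theorem}
\begin{proof}
By symmetry and Corollary~\ref{cor:unique}, it is enough to show that one iterated limit is a relaxed dagger limit. Let $l^k_j\colon L_k\to D(j,k)$ be a relaxed dagger limit of $D(-,k)$, and let $m_k\colon M\to L_k$ be one of the induced functor $k\mapsto L_k$. The iterated limit is the limit cone $n_{j,k}=l^k_jm_k$.

Suppose first that one of the shapes is not flat. Then $\cat{C}$ is partially isometric by Lemma~\ref{lem:nonflat}, so $n$ is normalized. If $\cat{J}$ or $\cat{K}$ has two separated objects, then every morphism is unitary by Proposition~\ref{prop:collapse}, and $n$ is a dagger limit. Otherwise $\cat{J}\times\cat{K}$ has no separated objects, and $n$ is a relaxed dagger limit.

Suppose now that both shapes are flat. We show that $n$ is a dagger limit. For a morphism $f$, let $[i\sim j]f$ denote $f$ if $i$ and $j$ lie in the same component, and zero otherwise. The second case only arises when $\cat{C}$ has zero morphisms, by Lemma~\ref{lem:zero}. Fix $(j,k)\in\Omega\times\Psi$. Flatness, Remark~\ref{rem:pi}(b) and Lemma~\ref{lem:zero} give
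\[
  l^k_i(l^k_j)^\dag l^k_j=[i\sim j]\,l^k_i,\qquad m_hm_k^\dag m_k=[h\sim k]\,m_h
\]
for all objects $i$ of $\cat{J}$ and $h$ of $\cat{K}$. As $(i,h)$ varies, the morphisms $[i\sim j]\,n_{i,h}$ form a cone over $D$. So there is $e\colon M\to M$ with $n_{i,h}e=[i\sim j]\,n_{i,h}$. Composing with each $l^k_i$ shows that $m_ke=(l^k_j)^\dag l^k_jm_k$. Hence $n_{j,k}^\dag n_{j,k}=m_k^\dag m_ke$, and
\[
  n_{i,h}\,n_{j,k}^\dag n_{j,k}=l^h_im_hm_k^\dag m_ke=[h\sim k]\,n_{i,h}e=[h\sim k][i\sim j]\,n_{i,h}.
\]
The case $(i,h)=(j,k)$ is normalization. The formula also shows that the two products of any two of the projections $n_{j,k}^\dag n_{j,k}$ agree after composition with each $n_{i,h}$. So these projections commute.
\end{proof}

It remains to decide when the iterated limits satisfy independence in full. The answer involves the \emph{cofork} $\cat{F}$. This is the category with objects $0,1,2$ whose nonidentity morphisms are a parallel pair $\alpha_1,\alpha_2\colon0\to1$, one morphism $1\to2$, and one morphism $0\to2$.

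\begin{definition}
A category $\cat{J}$ is \emph{forked} if some functor $\cat{J}\to\cat{F}$ takes different values on two parallel morphisms. A shape $(\cat{J},\Omega)$ is \emph{exceptional} if:
\begin{itemize}
  \item any two members of $\Omega$ are comparable;
  \item there are $A_0,A_1\in\Omega$ with $A_1\not\leq A_0$;
  \item $\cat{J}$ is not forked.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:classify}
Let $(\cat{J},\Omega)$ and $(\cat{K},\Psi)$ be shapes.
\begin{enumerate}[(i)]
  \item Suppose that at least one of them is not exceptional, and that $\cat{C}$ has all dagger limits of both shapes. Then the iterated limits of every $D\colon\cat{J}\times\cat{K}\to\cat{C}$ are dagger limits of $(D,\Omega\times\Psi)$.
  \item Suppose that both are exceptional. Then $\cat{B}$ has all dagger limits of both shapes, but there is a functor $D\colon\cat{J}\times\cat{K}\to\cat{B}$ such that $(D,\Omega\times\Psi)$ has no dagger limit.
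\end{enumerate}
\end{theorem}

\begin{example}
A shape with no morphisms between distinct members of $\Omega$ is not exceptional. So the conjecture holds as stated whenever $\Omega$ or $\Psi$ is a minimal weakly initial class. On the other hand, posets are not forked. So any totally ordered set with at least two elements is exceptional when $\Omega$ contains all objects. This includes the arrow $\bullet\to\bullet$, and the shape used for the limit-colimit coincidence of domain theory in~\cite[Example~3.6]{HK}.
\end{example}

The proof takes three lemmas. The first computes certain codirected limits.

\begin{lemma}\label{lem:evaluate}
Let $\cat{J}$ be codirected, and let $D$ be constant at $X$ on a nonempty sieve $S$. Cones over $D$ with vertex $T$ correspond to those morphisms $x\colon T\to X$ that satisfy $D(u)x=D(v)x$ for all parallel $u,v$ with domain in $S$. The leg at $C$ is $D(u)x$, for any morphism $u$ from an object of $S$ to $C$.
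\end{lemma}
\begin{proof}
Any two objects of $S$ have a common lower bound, necessarily in $S$. So a cone has the same leg $x$ throughout $S$, and $x$ satisfies the stated condition. Every object has a lower bound in $S$, so $x$ determines the cone.

Conversely, let $x$ satisfy the condition. Given $u\colon A\to C$ and $u'\colon A'\to C$ with $A,A'\in S$, choose $w\colon A''\to A$ and $w'\colon A''\to A'$. Then $D(u)x=D(uw)x=D(u'w')x=D(u')x$. So the legs are well defined, and they clearly form a cone.
\end{proof}

The second lemma shows how noncommuting projections obstruct limits. Call projections $p,q$ on the same object \emph{bounded} if there is a projection $z$ with $zp=z=zq$. Part (a) adapts the way in which cancellation laws are derived from dagger equalizers in~\cite{Vicary}.

\begin{lemma}\label{lem:obstruct}
Let $(\cat{J},\Omega)$ be a shape with $\cat{J}$ codirected. Let $p,q\colon X\to X$ be noncommuting projections in a partially isometric category $\cat{C}$.
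\begin{enumerate}[(a)]
  \item If $p,q$ are bounded and $\cat{J}$ is forked, then some diagram $\cat{J}\to\cat{C}$ has no limit.
  \item Let $A,B\in\Omega$ be incomparable. If $p,q$ are bounded, or if $A,B$ have no common upper bound, then there is a diagram $D\colon\cat{J}\to\cat{C}$ such that $(D,\Omega)$ has no dagger limit.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $z$ be a bound. Define $E\colon\cat{F}\to\cat{C}$ by sending all objects to $X$, the morphisms $\alpha_1,\alpha_2$ to $pq$ and $pqp$, and the other two nonidentity morphisms to $z$. This is a functor because $zpq=z=zpqp$. Let $\phi\colon\cat{J}\to\cat{F}$ send some parallel pair to $\alpha_1,\alpha_2$. By Lemma~\ref{lem:evaluate} with $S=\phi^{-1}(0)$, a limit of $E\phi$ would give an equalizer $e$ of $pq$ and $pqp$.

Clearly $(pq)p=(pqp)p$. Since $pq$ is a partial isometry we have $pq=pqpq$, that is, $(pq)q=(pqp)q$. So $p$ and $q$ both factor through $e$, and the projection $r=ee^\dag$ satisfies $rp=p$ and $rq=q$. Taking daggers gives $pr=p$ and $qr=q$. Therefore $pq=pqr=pqpr=pqp$. This makes $pq$ self-adjoint, so $pq=qp$, a contradiction.

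(b) The formula $\chi(C)=\{A,B\}\cap\down C$ defines a functor from $\cat{J}$ to the poset of subsets of $\{A,B\}$. It sends $A$ to $\{A\}$, $B$ to $\{B\}$, and any common lower bound of $A$ and $B$ to $\emptyset$. Map this poset to $\cat{C}$ by sending all subsets to $X$, the inclusion $\emptyset\subset\{A\}$ to $p$, the inclusion $\emptyset\subset\{B\}$ to $q$, and all proper inclusions into $\{A,B\}$ to a bound $z$. If $A$ and $B$ have no common upper bound, then $\chi$ misses $\{A,B\}$, so we omit that subset and need no $z$.

Let $D$ be the composite. By Lemma~\ref{lem:evaluate} with $S=\chi^{-1}(\emptyset)$, it has a limit cone with vertex $X$ and legs $l_A=p$ and $l_B=q$. This is a relaxed dagger limit but not a dagger limit. By Corollary~\ref{cor:unique}, $(D,\Omega)$ has no dagger limit.
\end{proof}

The third lemma shows that in $\cat{B}$ the obstruction in (a) is the only one.

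\begin{lemma}\label{lem:Blimits}
If $\cat{J}$ is codirected and not forked, then every diagram $D\colon\cat{J}\to\cat{B}$ has a limit.
\end{lemma}
\begin{proof}
We freely use the facts in Example~\ref{ex:B}. Suppose that some cone $l$ has a leg $l_A=\id_V$. Then $l_C=\id_V$ for all $C\leq A$, and $D(f)=l_{C'}$ for all $f\colon C\to C'$ with $C\leq A$. So $l$ is a limit by Lemma~\ref{lem:evaluate} with $S=\down A$. Assume from now on that no cone has $\id_V$ as a leg.

Let $t$ be a nonzero cone. The objects $C$ with $t_C\neq0$ form a sieve, on which $t_C=u_Cw_C^\dag$ for unique points $u_C,w_C$. By uniqueness, $w_C=w_{C'}$ whenever $C\leq C'$ in this sieve. Since $\cat{J}$ is codirected, all $w_C$ equal a single point $w$. Thus $t=(tw)w^\dag$ factors through a nonzero cone with vertex $I$. If there is no nonzero cone with vertex $I$, it follows that $0$ is a limit. If there is exactly one, then every cone factors through it, and uniquely so because points are monic; hence it is a limit.

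It remains to rule out two distinct nonzero cones $u,u'$ with vertex $I$. For each $C$, codirectedness provides $f\colon C'\to C$ with $u_{C'}$ and $u'_{C'}$ both nonzero. So the three conditions $u_C=0$, $D(f)=0$ and $u'_C=0$ are equivalent. Define
\[
  \phi(C)=\begin{cases}
    0&\text{if }u_C\neq u'_C,\\
    1&\text{if }u_C=u'_C\neq0,\\
    2&\text{if }u_C=u'_C=0.
  \end{cases}
\]
This function is monotone, and $S=\phi^{-1}(0)$ is a nonempty sieve. For $C\in S$ we have $D(C)=V$ and $\{u_C,u'_C\}=\{v_1,v_2\}$. The only morphism that distinguishes $v_1$ from $v_2$ is $\id_V$. Hence every $f\colon C\to C'$ with $C\in S$ satisfies
\[
  D(f)=\begin{cases}
    \id_V&\text{if }\phi(C')=0,\\
    u_{C'}v_r^\dag\ \text{ for a unique }r\in\{1,2\}&\text{if }\phi(C')=1,\\
    0&\text{if }\phi(C')=2.
  \end{cases}
\]
In the middle case put $\phi(f)=\alpha_r$; on all other morphisms of $\cat{J}$ the value of $\phi$ is forced. The index $r$ is unchanged by precomposition within $S$ and by postcomposition within $\phi^{-1}(1)$. So $\phi\colon\cat{J}\to\cat{F}$ is a functor. As $\cat{J}$ is not forked, $\phi$ agrees on parallel morphisms, and hence $D$ agrees on parallel morphisms with domain in $S$. By Lemma~\ref{lem:evaluate}, $\id_V$ is then a leg of a cone, contrary to assumption.
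\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
(i) Suppose that an iterated limit $n$ is not a dagger limit. We show that both shapes are exceptional. By Theorem~\ref{thm:commute}, $n$ is normalized. So there are $(j,k),(i,h)\in\Omega\times\Psi$ such that the projections $p=n_{j,k}^\dag n_{j,k}$ and $q=n_{i,h}^\dag n_{i,h}$ do not commute. The proof of that theorem leaves only one case in which this can happen: $\cat{C}$ is partially isometric, and $\cat{J}$ and $\cat{K}$ are codirected.

If $j$ and $i$ had no common upper bound, they would be incomparable, and Lemma~\ref{lem:obstruct}(b) would contradict the hypothesis on $\cat{C}$. So they have one, say $j'$. Likewise $k$ and $h$ have a common upper bound $k'$. By Remark~\ref{rem:pi}(b), the projection $n_{j',k'}^\dag n_{j',k'}$ is a bound for $p$ and $q$.

Lemma~\ref{lem:obstruct}(a) now shows that neither $\cat{J}$ nor $\cat{K}$ is forked. Part (b) shows that any two members of $\Omega$ are comparable, and the same for $\Psi$. Finally, if $\Omega$ or $\Psi$ violated the second condition for being exceptional, then $(j,k)$ and $(i,h)$ would be comparable. But then $p$ and $q$ would commute by Remark~\ref{rem:pi}(b).

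(ii) An exceptional shape has a nonempty weakly initial class of pairwise comparable objects. So $\cat{J}$, $\cat{K}$ and $\cat{J}\times\cat{K}$ are codirected. By Lemma~\ref{lem:Blimits}, $\cat{B}$ has all limits indexed by $\cat{J}$ or $\cat{K}$. These are normalized because $\cat{B}$ is partially isometric, and they are dagger limits by Remark~\ref{rem:pi}(b).

Choose $A_1\not\leq A_0$ in $\Omega$ and $B_1\not\leq B_0$ in $\Psi$. Then $(A_1,B_0)$ and $(A_0,B_1)$ are incomparable members of $\Omega\times\Psi$. The projections $v_1v_1^\dag$ and $v_2v_2^\dag$ do not commute, and are bounded by zero. Lemma~\ref{lem:obstruct}(b), applied to the shape $(\cat{J}\times\cat{K},\Omega\times\Psi)$, gives the required functor $D$.
\end{proof}

Finally, Theorem~\ref{thm:commute} assumes that all limits of the two shapes exist. It is not enough to assume only those that occur in the two iterated limits.

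\begin{example}
Let $\pi_1,\pi_2\colon\C^2\to\C$ be the coordinate projections in $\cat{FHilb}$. The triples $(\pi_1,0,\pi_1)$ and $(\pi_2,0,\pi_2)$ are parallel morphisms of cospans
\[
  \big(\C^2\xrightarrow{\pi_1}\C\xleftarrow{\pi_1}\C^2\big)\ \rightrightarrows\ \big(\C\to0\leftarrow\C\big).
\]
The first cospan has dagger pullback $\C^3$, with legs sending $(x,y,y')$ to $(x,y)$ and $(x,y')$. The second has dagger pullback $\C^2$. The two induced maps send $(x,y,y')$ to $(x,x)$ and $(y,y')$. Their dagger equalizer is the line spanned by $(1,1,1)$.

Taking dagger equalizers first gives a cospan $\ell\to\C\leftarrow\ell$ of two equal isomorphisms, where $\ell\subseteq\C^2$ is spanned by $(1,1)$. Its dagger pullback is $\ell$, with identity legs. So both iterated dagger limits exist. But the canonical isomorphism between them sends $(1,1,1)$ to $(1,1)$, and is not unitary.
\end{example}

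\end{document}
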